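# Compact resolutions of $C_k(X)$ and small bases of $L(X)$ for arbitrary Tychonoff spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriyelyan and Kąkol proved that, for a Dieudonné complete Ascoli space $X$, the free locally convex space $L(X)$ has a $\mathfrak G$-base if and only if $C_k(X)$ has a compact resolution swallowing compact sets. We find the exact form of this theorem for all Tychonoff spaces: such a resolution exists if and only if $L(X)$ has a $\mathfrak G$-base and $X$ is a $k_{\mathbb R}$-space. Equivalently, $X$ is a $\sigma$-compact $k_{\mathbb R}$-subspace of $C_k(\omega^\omega)$. We also prove that $C_k(X)$ is strongly dominated by a separable metrizable space if and only if $X$ is an $\aleph_0$-space. Finally, we extend the Banakh–Leiderman characterization of $\mathfrak G$-bases in $L(X)$ to bases indexed by the compact subsets of a separable metrizable space. All results are in ZFC.

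## 1. Introduction

Spaces are nonempty and Tychonoff. We write $\mathcal U_X$ for the universal uniformity of $X$, and $\mathcal K(Y)$ for the nonempty compact subsets of $Y$, ordered by inclusion.

Let $P$ be a directed set. A *$P$-base* of a filter is a base $(U_p)_{p\in P}$ that decreases as $p$ increases. For a locally convex space, the filter meant is that of the neighbourhoods of zero. A *$\mathfrak G$-base* is an $\omega^\omega$-base.

A family $\mathcal F$ of sets is *$P$-generated* if there is an increasing family $(H_p)_{p\in P}$ in $\mathcal F$ such that every member of $\mathcal F$ lies in some $H_p$. Thus $Y$ has a *compact resolution swallowing compact sets* when $\mathcal K(Y)$ is $\omega^\omega$-generated. It is *strongly dominated by $M$* when $\mathcal K(Y)$ is $\mathcal K(M)$-generated.

A space $X$ is:

- *Ascoli* if compact subsets of $C_k(X)$ are equicontinuous;
- a *$k_{\mathbb R}$-space* if every real function that is continuous on compact sets is continuous (equivalently, $C_k(X)$ is complete);
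- an *$\aleph_0$-space* if it has a countable $k$-network, that is, a countable family $\mathcal N$ such that whenever $T\subseteq U$ with $T$ compact and $U$ open, some finite union of members of $\mathcal N$ lies between $T$ and $U$.

### Previous results

Gabriyelyan and Kąkol [GK, Theorem 1.2] proved the theorem quoted in the abstract. They asked whether the Ascoli hypothesis is essential. They also asked for which $X$ the space $C_k(X)$ has a compact resolution swallowing compact sets [GK, Problem 1.3], and answered this for metrizable spaces and for countable Ascoli spaces.

The strongest later result I know is due to Banakh and Leiderman, building on [B].

**Theorem BL** ([BL, Theorem 1.2]). *For a Tychonoff space $X$ the following are equivalent: $L(X)$ has a $\mathfrak G$-base; $X$ is separable and $\mathcal U_X$ has a $\mathfrak G$-base; $X$ is $\sigma$-compact and $\mathcal U_X$ has a $\mathfrak G$-base.*

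By duality, this is a theorem about equicontinuous subsets of $C(X)$. It settles the problem on compact subsets of $C_k(X)$ when $X$ is assumed to be Ascoli.

For the pointwise topology, Tkachuk [T] proved that $C_p(X)$ has a compact resolution swallowing compact sets only if $X$ is countable and discrete. Guerrero Sánchez and Tkachuk [GT], continuing [COT], proved that $C_p(X)$ is strongly dominated by a separable metrizable space only if $X$ is countable. Banakh and Gabriyelyan [BG] embedded Ascoli $\aleph_0$-spaces in function spaces over separable metrizable spaces. General $P$-bases of free topological groups are studied in [G, F, GP].

### New results

**Theorem A.** *For every Tychonoff space $X$ the following are equivalent.*

1. *$C_k(X)$ has a compact resolution swallowing compact sets.*
2. *$X$ is Ascoli and $L(X)$ has a $\mathfrak G$-base.*
3. *$X$ is a $k_{\mathbb R}$-space and $L(X)$ has a $\mathfrak G$-base.*
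4. *$X$ is a $\sigma$-compact $k_{\mathbb R}$-space that embeds in $C_k(\omega^\omega)$.*
5. *$C_k(X)$ is a continuous compact-covering image of $\omega^\omega$.*

The main point is that (1), with no assumption on $X$, forces $X$ to be a $\sigma$-compact $\aleph_0$-space and $C_k(X)$ to be complete. This solves the swallowing version of [GK, Problem 1.3]; we do not treat the version without swallowing. Both hypotheses of [GK, Theorem 1.2] are thus automatic in one direction. In the other direction, the Ascoli property is exactly what is needed.

**Theorem B.** *$C_k(X)$ is strongly dominated by some separable metrizable space if and only if $X$ is an $\aleph_0$-space.*

**Theorem C.** *For every Tychonoff space $X$ the following are equivalent.*

1. *$L(X)$ has a $\mathcal K(M)$-base for some separable metrizable $M$.*
2. *$L(X)$ is isomorphic to a linear subspace of $C_k(N)$ for some separable metrizable $N$.*
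3. *$X$ embeds in $C_k(N)$ for some separable metrizable $N$.*

*Moreover, let $M=S^\omega$, where $S$ is any noncompact separable metrizable space. Then $L(X)$ has a $\mathcal K(M)$-base if and only if $X$ is separable and $\mathcal U_X$ has a $\mathcal K(M)$-base.*

The first equivalence of Theorem BL is the case $S=\omega$ of the last statement. For $\mathfrak G$-bases there is a single universal space.

**Theorem D.** *For every Tychonoff space $X$ the following are equivalent.*

1. *$L(X)$ has a $\mathfrak G$-base.*
2. *$L(X)$ is isomorphic to a linear subspace of $C_k(\omega^\omega)$.*
3. *$X$ is $\sigma$-compact and embeds in $C_k(\omega^\omega)$.*
4. *$X$ is a countable union of compact metrizable sets, each having a $\mathfrak G$-base of neighbourhoods in $X$.*

*In this case $L(X)$ and $X$ are stratifiable.*

The new part of Theorem D is the embedding. The implication (4)⇒(1) is a variant of [GK, Theorem 1.7] and of arguments in [B, BL]. Theorem BL is used only once, to obtain $\sigma$-compactness.

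## 2. Preliminaries

For $H\subseteq C(X)$ put
$$d_H(x,y)=\sup_{f\in H}|f(x)-f(y)|\in[0,\infty],$$
with $\sup\emptyset=0$. Let $\mathcal E(X)$ be the family of pointwise bounded equicontinuous subsets of $C(X)$. We use the following standard facts.

**(F1) Arzelà–Ascoli.** If $H\in\mathcal E(X)$, then $d_H$ is a continuous pseudometric, and the closure of $H$ in $C_k(X)$ is a compact member of $\mathcal E(X)$. If $H\subseteq C_k(X)$ and $T\subseteq X$ are compact, then $H$ is uniformly bounded on $T$ and $d_H$ is continuous on $T\times T$. In particular $T$ is $d_H$-totally bounded. It also follows that every $k_{\mathbb R}$-space is Ascoli.

**(F2) Duality.** The universal property identifies $L(X)'$ with $C(X)$. It identifies the equicontinuous subsets of $L(X)'$ with the members of $\mathcal E(X)$: for $H\in\mathcal E(X)$, linearize the continuous evaluation map $X\to\ell_\infty(H)$. Hence the seminorms
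$$\|\mu\|_H=\sup_{f\in H}|\mu(f)|,\qquad H\in\mathcal E(X),$$
define the topology of $L(X)$. Taking polars, *$L(X)$ has a $P$-base if and only if $\mathcal E(X)$ is $P$-generated*. By (F1), the generating sets may be taken compact in $C_k(X)$.

**(F3) Michael [M].** Separable metrizable spaces and subspaces of $\aleph_0$-spaces are $\aleph_0$-spaces. If $X$ is an $\aleph_0$-space, so is $C_k(X)$. Every $\aleph_0$-space is a continuous compact-covering image of a separable metrizable space. A space with a countable network, in particular an $\aleph_0$-space, is separable and Lindelöf and admits a continuous metric.

**(F4) Christensen [C, Theorem 3.3].** A separable metrizable space with a compact resolution swallowing compact sets is Polish.

**(F5)** Every Polish space $\Gamma$ is a continuous compact-covering image of $\omega^\omega$. Indeed, map the Cantor set onto a metrizable compactification of $\Gamma$. The preimage of $\Gamma$ maps perfectly onto $\Gamma$. It is zero-dimensional and Polish, hence homeomorphic to a retract of $\omega^\omega$.

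For separable metrizable $M$, the Vietoris topology on $\mathcal K(M)$ is separable metrizable, and Polish if $M$ is. The union of a compact subset of $\mathcal K(M)$ is compact.

Write $P\approx Q$ if there are increasing cofinal maps in both directions. Such index sets are interchangeable. We have $\mathcal K(\prod_n M_n)\approx\prod_n\mathcal K(M_n)$, and so $\mathcal K(\omega^\omega)\approx\omega^\omega$.

## 3. Constructing a countable $k$-network

The sets $E_B$ below are a standard device in the theory of domination; see [COT, B].

**Proposition 3.1.** *Let $M$ be separable metrizable, and let $(H_C)_{C\in\mathcal K(M)}$ be an increasing cover of $C_k(X)$ by compact sets. Call $A\subseteq X$* tame *if every $H_C$ is uniformly bounded on $A$. Suppose that every tame set is totally bounded for every $d_{H_C}$. Then $X$ is an $\aleph_0$-space.*

*Proof.* Let $\mathcal B$ be a countable base of $M$ closed under finite unions. For $B\in\mathcal B$ put
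$$E_B=\bigcup\{H_C:C\subseteq B\},\qquad d_B=d_{E_B}.$$
For each $C\in\mathcal K(M)$ fix a decreasing neighbourhood base $(B_n(C))_n$ of $C$ consisting of members of $\mathcal B$.

*Step 1. If $F_n\subseteq E_{B_n(C)}$ are finite, then $\bigcup_nF_n$ lies in some $H_{C'}$.*

Choose compact sets $C_n\subseteq B_n(C)$ with $F_n\subseteq H_{C_n}$. The set $C'=C\cup\bigcup_nC_n$ is compact and works.

*Step 2.* Let $\mathcal A$ be the countable family consisting of $X$ and all finite intersections of the sets
$$R(B,m)=\{x\in X:|f(x)|\le m\text{ for all }f\in E_B\},\qquad B\in\mathcal B,\ m\in\omega.$$
For $x\in X$ choose a decreasing sequence of sets $A_n(x)\in\mathcal A$ containing $x$, such that each member of $\mathcal A$ containing $x$ contains some $A_n(x)$.

*If $S_n\subseteq A_n(x)$ are finite, then $\bigcup_nS_n$ is tame.*

Fix $C$. Some $E_{B_k(C)}$ is bounded at $x$. Otherwise we could choose $f_k\in E_{B_k(C)}$ with $|f_k(x)|>k$, and by Step 1 these functions would lie in one compact set. So $x\in R(B_k(C),m)$ for some $k,m$. This set contains all but finitely many $S_n$, and $H_C$ is bounded by $m$ on it. As $H_C$ is pointwise bounded, the claim follows.

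*Step 3.* A *net* of $A$ for $d$ will mean a finite set $S\subseteq A$ such that each point of $A$ is at $d$-distance at most $1$ from a point of $S$.

*Suppose that $A_n\subseteq X$, and that $\bigcup_nS_n$ is tame for every choice of finite sets $S_n\subseteq A_n$. Then, for each $C$ and all sufficiently large $n$, the set $A_n$ has a net for $d_{B_n(C)}$.*

Otherwise, for infinitely many $n$ there is an $n$-point set $S_n\subseteq A_n$ whose mutual $d_{B_n(C)}$-distances exceed $1$. These inequalities are witnessed by a finite set $F_n\subseteq E_{B_n(C)}$. Put $S_n=F_n=\emptyset$ for the other $n$, and take $C'$ from Step 1. The tame set $\bigcup_nS_n$ then contains arbitrarily large finite sets with mutual $d_{H_{C'}}$-distances greater than $1$. This contradicts total boundedness.

Step 3 applies to $A_n=A_n(x)$ by Step 2. It also applies to $A_n=T$ for compact $T$, since compact sets are tame.

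*Step 4.* For each $(A,B)\in\mathcal A\times\mathcal B$ such that $A$ has a net for $d_B$, choose one. Let $D$ be the union of the chosen nets; it is countable. We show that the sets
$$N(t,B)=\{y\in X:d_B(y,t)\le2\},\qquad t\in D,\ B\in\mathcal B,$$
form a $k$-network.

Let $T\subseteq U$ with $T$ compact and $U$ open. Choose $f\in C(X)$ with $f=0$ on $T$ and $f=4$ outside $U$, and choose $C$ with $f\in H_C$. Write $B_n=B_n(C)$.

By Step 3, $T$ has a net $\{x_1,\dots,x_r\}$ for some $d_{B_n}$. Applying Step 3 to the sequences $(A_k(x_i))_k$, we find $n_i\ge n$ and $t_i\in D$ with $d_{B_{n_i}}(x_i,t_i)\le1$. Since $d_{B_{n_i}}\le d_{B_n}$, the sets $N(t_i,B_{n_i})$ cover $T$. Since $f\in E_{B_{n_i}}$, each $y\in N(t_i,B_{n_i})$ satisfies
$$|f(y)|=|f(y)-f(x_i)|\le3,$$
and so $y\in U$. ∎

The next lemma verifies the hypothesis of Proposition 3.1. Its first part requires no equicontinuity.

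**Lemma 3.2.** *Let $K\subseteq C_k(X)$ be compact, and suppose that $A\subseteq X$ is not $d_K$-totally bounded.*

(a) *Some compact subset of $C_k(X)$ is not uniformly bounded on $A$.*

(b) *If $K$ is equicontinuous, then some $f\in C(X)$ is unbounded on $A$.*

*Proof.* Choose $\delta>0$ and $x_n\in A$ with $d_K(x_m,x_n)>8\delta$ for $m\ne n$.

(b) The sum $f(x)=\sum_n n\max\{0,\delta-d_K(x,x_n)\}$ is locally finite, hence continuous, and $f(x_n)=n\delta$.

(a) We may assume that $K$ is uniformly bounded on $A$. For $m<n$ choose $f_{m,n}\in K$ with $|f_{m,n}(x_m)-f_{m,n}(x_n)|>8\delta$. After passing to a diagonal subsequence and relabelling, $\lim_j f_{m,n}(x_j)$ exists for all $m<n$.

Put $h_k=f_{2k,2k+1}$ and $\ell_k=\lim_jh_k(x_j)$. One of the points $x_{2k},x_{2k+1}$, which we call $y_k$, satisfies
$$|h_k(y_k)-\ell_k|>4\delta. \tag{$*$}$$
Consider the open neighbourhoods
$$U_j=\{x\in X:|h_k(x)-h_k(y_j)|<\delta\text{ for all }k\le j\}$$
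of the points $y_j$.

Each compact $T\subseteq X$ meets only finitely many $U_j$. Otherwise, as $T$ is $d_K$-totally bounded, there are an infinite set $J$ and points $t_j\in T\cap U_j$ with $d_K(t_j,t_k)<\delta$ for all $j,k\in J$. For $k<j$ in $J$,
$$|h_k(y_k)-h_k(y_j)|\le|h_k(y_k)-h_k(t_k)|+|h_k(t_k)-h_k(t_j)|+|h_k(t_j)-h_k(y_j)|<3\delta.$$
Letting $j\to\infty$ in $J$ contradicts $(*)$.

Choose $g_j\in C(X)$ vanishing outside $U_j$ with $g_j(y_j)=j$. Then $g_j\to0$ in $C_k(X)$. The compact set $\{0\}\cup\{g_j:j\in\omega\}$ is not uniformly bounded on $A$. ∎

**Corollary 3.3.** *Let $M$ be separable metrizable. If $C_k(X)$ is strongly dominated by $M$, or if $L(X)$ has a $\mathcal K(M)$-base, then $X$ is an $\aleph_0$-space.*

*Proof.* In the first case let $(H_C)$ generate $\mathcal K(C_k(X))$. Every compact subset of $C_k(X)$ is then uniformly bounded on every tame set, so Lemma 3.2(a) gives the hypothesis of Proposition 3.1.

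In the second case let $(H_C)$ be compact sets generating $\mathcal E(X)$. Every continuous function is bounded on every tame set, so Lemma 3.2(b) gives that hypothesis. ∎

**Proof of Theorem B.** One direction is Corollary 3.3. If $X$ is an $\aleph_0$-space, (F3) gives a continuous compact-covering map $q:M\to C_k(X)$ with $M$ separable metrizable. The sets $q(C)$, $C\in\mathcal K(M)$, generate $\mathcal K(C_k(X))$. ∎

## 4. Automatic completeness

The first lemma may be folklore; we include a proof.

**Lemma 4.1.** *Let $X$ be an $\aleph_0$-space, and let $f:X\to[0,1]$ be continuous on compact sets. Then some sequence of continuous functions $g_n:X\to[0,1]$ converges to $f$ uniformly on compact sets.*

*Proof.* By regularity, $X$ has a countable $k$-network $\mathcal N$ of closed sets. We may assume it is closed under finite unions and intersections.

Let $T$ be compact and let $I$ be an open interval containing $f(T)$. We claim that $T\subseteq N\subseteq f^{-1}(I)$ for some $N\in\mathcal N$.

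Choose a decreasing sequence of members of $\mathcal N$ containing $T$ that is eventually inside each neighbourhood of $T$. If the claim fails, pick $x_n$ in the $n$th member with $f(x_n)\notin I$. The set $T'=T\cup\{x_n:n\in\omega\}$ is compact, so $T'\cap f^{-1}(I)$ is a neighbourhood of $T$ in $T'$. It therefore contains $x_n$ for all large $n$, a contradiction.

Enumerate as $(N_i,a_i,b_i)$ all triples with $N_i\in\mathcal N$, rational $a_i<b_i$, and $f(N_i)\subseteq[a_i,b_i]$. Put
$$u_n(x)=\max(\{0\}\cup\{a_i:i\le n,\ x\in N_i\}),\qquad v_n(x)=\min(\{1\}\cup\{b_i:i\le n,\ x\in N_i\}).$$
Then $u_n$ is upper semicontinuous, $v_n$ is lower semicontinuous, and $u_n\le f\le v_n$. Since $X$ is Lindelöf, it is normal. The Katětov–Tong insertion theorem gives a continuous $g_n$ with $u_n\le g_n\le v_n$. Thus $|g_n-f|\le b_i-a_i$ on $N_i$ whenever $n\ge i$.

Given $\varepsilon>0$, each compact set is a finite union of compact sets on which $f$ has oscillation at most $\varepsilon/2$. By the claim, it is covered by finitely many $N_i$ with $b_i-a_i<\varepsilon$. This proves the convergence. ∎

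The next proof combines Christensen's theorem with the classical complementation argument showing that a proper ideal on $\omega$ is not comeagre.

**Lemma 4.2.** *Suppose that $C_k(X)$ has a compact resolution $(K_\alpha)$ swallowing compact sets. If a monotone sequence $f_n\in C(X)$ converges to $f:X\to\mathbb R$ uniformly on compact sets, then $f$ is continuous.*

*Proof.* Give $\mathbb R^X$ the topology of uniform convergence on compact sets. It is Hausdorff and contains $C_k(X)$ as a subspace. Define
$$\Phi:2^\omega\to\mathbb R^X,\qquad \Phi(a)=\sum_n a(n)(f_{n+1}-f_n).$$
By monotonicity, the tail starting at $n$ is bounded in absolute value by $|f-f_n|$, for every $a$. Hence $\Phi$ is well defined and continuous.

Let $Z=\Phi^{-1}(C(X))$. The sets $\Phi^{-1}(K_\alpha)\subseteq Z$ are closed in $2^\omega$, hence compact, and they increase with $\alpha$. If $Q\subseteq Z$ is compact, then $\Phi(Q)$ is compact in $C_k(X)$, so $Q\subseteq\Phi^{-1}(K_\alpha)$ for some $\alpha$. By (F4), $Z$ is Polish, hence a $G_\delta$ in $2^\omega$. It is dense, because it contains all finitely supported sequences.

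The map $a\mapsto1-a$ is a homeomorphism of $2^\omega$. By Baire's theorem there is $a\in Z$ with $1-a\in Z$. Then $f=f_0+\Phi(a)+\Phi(1-a)$ is continuous. ∎

**Proposition 4.3.** *If $C_k(X)$ has a compact resolution swallowing compact sets, then $X$ is an $\aleph_0$-space and a $k_{\mathbb R}$-space.*

*Proof.* The first assertion is Corollary 3.3 with $M=\omega^\omega$.

Let $f:X\to\mathbb R$ be continuous on compact sets. Composing with a homeomorphism $\mathbb R\to(0,1)$, we may assume that $0<f<1$. Take $(g_n)$ from Lemma 4.1 and put $\varphi_m=\sup_{j\ge m}g_j$. For $n\ge m$,
$$0\le\varphi_m-\max(g_m,\dots,g_n)\le\sup_{j\ge n}|g_j-g_n|.$$
The right side tends to $0$ uniformly on compact sets, so $\varphi_m$ is continuous by Lemma 4.2.

The sequence $(\varphi_m)$ decreases, and $|\varphi_m-f|\le\sup_{j\ge m}|g_j-f|$. A second application of Lemma 4.2 shows that $f$ is continuous. ∎

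## 5. Parametrizations and embeddings

**Lemma 5.1.** *Let $X$ be separable, let $M$ be separable metrizable, and let $(H_C)_{C\in\mathcal K(M)}$ be an increasing cover of $C_k(X)$ by compact sets. There are a separable metrizable space $\Gamma$, Polish if $M$ is, and a continuous map $\pi:\Gamma\to C_k(X)$ such that:*

- *each $H_C$ is the image of a compact subset of $\Gamma$;*
- *the image of each compact subset of $\Gamma$ lies in some $H_C$.*

*Proof.* Let $D\subseteq X$ be countable and dense. The restriction map $r:C_k(X)\to\mathbb R^D$ is a continuous injection. Let $\Gamma$ be the closure in $\mathcal K(M)\times\mathbb R^D$ of
$$G=\{(C,r(f)):C\in\mathcal K(M),\ f\in H_C\},$$
and fix a compatible metric on $\Gamma$.

Let $Q\in\mathcal K(\Gamma)$. Choose finite sets $G_n\subseteq G$ converging to $Q$ in the Hausdorff metric. Then $Q\cup\bigcup_nG_n$ is compact, so the union $C'$ of the first coordinates of its points is compact in $M$. Each $\mathrm{pr}_2(G_n)$ lies in the compact set $r(H_{C'})$. Hence so does $\mathrm{pr}_2(Q)$.

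Applied to singletons, this shows that $\pi=r^{-1}\circ\mathrm{pr}_2$ is defined on all of $\Gamma$. In general it shows that $\pi(Q)\subseteq H_{C'}$. Since $r$ is an embedding on $H_{C'}$, the map $\pi$ is continuous on $Q$. As $\Gamma$ is metrizable, $\pi$ is continuous. Finally, $H_C=\pi(\{C\}\times r(H_C))$. ∎

**Corollary 5.2.** *If $L(X)$ has a $\mathcal K(M)$-base with $M$ separable metrizable, then $L(X)$ is isomorphic to a linear subspace of $C_k(\Gamma)$ for a separable metrizable $\Gamma$. If $M$ is Polish, one can take $\Gamma=\omega^\omega$.*

*Proof.* By Corollary 3.3, $X$ is separable. Apply Lemma 5.1 to compact sets generating $\mathcal E(X)$, and define a linear map
$$J:L(X)\to C_k(\Gamma),\qquad (J\mu)(\gamma)=\mu(\pi(\gamma)).$$
For compact $Q\subseteq\Gamma$ we have $\sup_Q|J\mu|=\|\mu\|_{\pi(Q)}$. The sets $\pi(Q)$ belong to $\mathcal E(X)$ and are cofinal in it. By (F2), $J$ is a topological embedding.

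If $\Gamma$ is Polish, composition with a continuous compact-covering map $\omega^\omega\to\Gamma$ embeds $C_k(\Gamma)$ linearly in $C_k(\omega^\omega)$. ∎

The next lemma is essentially in [BL].

**Lemma 5.3.** *If $L(X)$ has a $P$-base, then so does $\mathcal U_X$. If $X$ is separable and $\mathcal U_X$ has a $P$-base, then $L(X)$ has an $(\omega\times P)^\omega$-base.*

*Proof.* Fix $x_0\in X$. Each continuous pseudometric $d$ equals $d_H$ for
$$H=\{d(\cdot,z)-d(x_0,z):z\in X\}\in\mathcal E(X).$$
So if $(H_p)$ generates $\mathcal E(X)$, the sets $\{d_{H_p}<1\}$ form a $P$-base of $\mathcal U_X$.

For the second assertion, let $\{t_n:n\in\omega\}$ be dense and let $(U_p)$ be a $P$-base of $\mathcal U_X$. To $(a_n,p_n)_n$ assign the set of all $f\in C(X)$ such that, for every $n$,
$$|f(t_n)|\le a_n,\qquad |f(x)-f(y)|\le2^{-n}\ \text{ for all }(x,y)\in U_{p_n}.$$
This set is equicontinuous. It is pointwise bounded because each ball $U_{p_0}[x]$ contains some $t_n$. These sets increase with the parameter. Every $H\in\mathcal E(X)$ lies in one of them, since $\{d_H\le2^{-n}\}\in\mathcal U_X$. Now apply (F2). ∎

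**Lemma 5.4.** *If $X\subseteq C_k(N)$ with $N$ separable metrizable, then $\mathcal U_X$ has a $\mathcal K(M)$-base for some separable metrizable $M$.*

*Proof.* By (F3), $X$ is separable and Lindelöf. In particular it is paracompact, so $\mathcal U_X$ consists of all neighbourhoods of the diagonal. Let $\{t_i:i\in\omega\}$ be dense in $X$. For $g\in C(N)$ and $C\in\mathcal K(N)$ put $p_C(g)=\max_C|g|$. For fixed $g$, this is continuous in $C$.

Let $\mathbb N=\{1,2,\dots\}$. For $s=(i_k,m_k,C_k)_k\in(\omega\times\mathbb N\times\mathcal K(N))^\omega$ and $j=1,2$, put
$$O_k^j(s)=\{x\in X:m_k\,p_{C_k}(x-t_{i_k})<j\}.$$
Let $M$ be the subspace of those $s$ for which the sets $O^1_k(s)$, $k\in\omega$, cover $X$. For $Q\in\mathcal K(M)$ put
$$W_Q=\bigcap_{s\in Q}\ \bigcup_k O_k^2(s)\times O_k^2(s).$$
These sets decrease as $Q$ increases.

*Each $W_Q$ is a neighbourhood of the diagonal.* Fix $x\in X$. The open sets $\{s:x\in O_k^1(s)\}$ cover $Q$, so those with $k\le k_0$ cover $Q$ for some $k_0$. By compactness there are $m\in\mathbb N$ and $C\in\mathcal K(N)$ with $m_k\le m$ and $C_k\subseteq C$ for all $s\in Q$ and $k\le k_0$. Put $V=\{y\in X:m\,p_C(y-x)<1\}$. For each $s\in Q$, the triangle inequality gives $V\subseteq O_k^2(s)$ for some $k\le k_0$. Thus $V\times V\subseteq W_Q$.

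*The sets $W_Q$ form a base.* Let $W$ be a neighbourhood of the diagonal. For each $x$ choose $m,C$ such that $V_x=\{y\in X:m\,p_C(y-x)<3\}$ satisfies $V_x\times V_x\subseteq W$. Then choose $i$ with $m\,p_C(x-t_i)<1$. The sets $O^1,O^2$ determined by $(i,m,C)$ satisfy $x\in O^1\subseteq O^2\subseteq V_x$. Countably many of these sets $O^1$ cover $X$. Their triples form a point $s\in M$ with $W_{\{s\}}\subseteq W$. ∎

**Proof of Theorem C.** Corollary 5.2 gives (1)⇒(2). Since $X$ embeds in $L(X)$, (2) implies (3). Under (3), $X$ is separable, so Lemmas 5.4 and 5.3 give $L(X)$ a base indexed by
$$(\omega\times\mathcal K(M))^\omega\approx\mathcal K((\omega\times M)^\omega)$$
for some separable metrizable $M$. This is (1).

Now let $M=S^\omega$ with $S$ noncompact. Counting the points of a compact set that lie in a fixed infinite closed discrete subset of $S$ gives an increasing cofinal map $\mathcal K(S)\to\omega$. Since $\mathcal K(M)\approx\mathcal K(S)^\omega$, it follows that $(\omega\times\mathcal K(M))^\omega\approx\mathcal K(M)$. The last assertion now follows from Corollary 3.3 and Lemma 5.3. ∎

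**Proof of Theorem D.** Corollary 5.2 gives (1)⇒(2).

(2)⇒(3). The sets
$$V_\alpha=\{g:|g(\beta)|<2^{-\alpha(0)}\text{ for all }\beta\le\alpha\}$$
form a $\mathfrak G$-base of $C_k(\omega^\omega)$. So $L(X)$ has a $\mathfrak G$-base, and $X$ is $\sigma$-compact by Theorem BL. Also $X$ embeds in $L(X)$.

(3)⇒(4). Each compact $T\subseteq X\subseteq C_k(\omega^\omega)$ is metrizable by (F3). The sets $(T+V_\alpha)\cap X$ form a $\mathfrak G$-base of its neighbourhoods.

(4)⇒(1). The space $X$ has a countable network, so it admits a continuous metric $\rho$. List the given compact sets as $(T_n)$, repeating each infinitely often. Let $(V_{n,\beta})_{\beta\in\omega^\omega}$ be a $\mathfrak G$-base at $T_n$. To $(a_n,\beta_n)_n\in(\omega\times\omega^\omega)^\omega\approx\omega^\omega$ assign the set of all $f\in C(X)$ such that, for every $n$:

- $|f|\le a_n$ on $T_n$;
- $|f(x)-f(y)|\le2^{-n}$ whenever $x\in T_n$, $y\in V_{n,\beta_n}$ and $\rho(x,y)<2^{-a_n}$.

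These sets increase with the parameter. They belong to $\mathcal E(X)$, because each point lies in $T_n$ for infinitely many $n$.

Let $H\in\mathcal E(X)$ and fix $n$. The open sets $W_k=\{d_H<2^{-n}\}\cup\{\rho>2^{-k}\}$ increase with $k$ and cover $X\times X$. Choose $a_n$ so large that $T_n\times T_n\subseteq W_{a_n}$ and $H$ is bounded by $a_n$ on $T_n$. By the tube lemma, $T_n\times V_{n,\beta_n}\subseteq W_{a_n}$ for some $\beta_n$. Then $H$ lies in the set assigned to $(a_n,\beta_n)_n$. So (F2) gives (1).

Finally, $C_k(\omega^\omega)$ is stratifiable by a theorem of Gartside and Reznichenko [GR], and stratifiability passes to subspaces. ∎

## 6. Proof of Theorem A

If $X$ is Ascoli, then by (F1) the members of $\mathcal E(X)$ are exactly the relatively compact subsets of $C_k(X)$. So, by (F2), for Ascoli $X$ condition (1) is equivalent to $L(X)$ having a $\mathfrak G$-base.

This gives (2)⇒(1). If (1) holds, then $X$ is a $k_{\mathbb R}$-space by Proposition 4.3, hence Ascoli, and (3) follows. Fact (F1) gives (3)⇒(2), and Theorem D gives (3)⇔(4).

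Assume (1). Then $X$ is separable by Proposition 4.3. Apply Lemma 5.1 with $M=\omega^\omega$ to a family generating $\mathcal K(C_k(X))$. We obtain a continuous map $\pi$ from a Polish space such that each compact $K\subseteq C_k(X)$ lies in $\pi(Q)$ for some compact $Q$. Then $K=\pi(Q\cap\pi^{-1}(K))$, so $\pi$ is compact-covering, and (F5) gives (5).

Conversely, if $q:\omega^\omega\to C_k(X)$ is continuous and compact-covering, the sets $q(\{\beta:\beta\le\alpha\})$ witness (1). ∎

**Sharpness.** Let $X=(\omega\times\omega)\cup\{\infty\}$ be the Arens–Fort space. The points of $\omega\times\omega$ are isolated, and the sets
$$\{\infty\}\cup\{(n,m):n\ge\alpha(0),\ m\ge\alpha(n+1)\},\qquad\alpha\in\omega^\omega,$$
form a base at $\infty$. The space is countable, hence Dieudonné complete, and $L(X)$ has a $\mathfrak G$-base by Theorem D. Its compact sets are finite and it is not discrete, so it is not a $k_{\mathbb R}$-space. Hence $C_k(X)$ has no compact resolution swallowing compact sets, as also follows from [T].

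Thus "Ascoli" cannot be deleted from Theorem A(2) or from [GK, Theorem 1.2]. Since this $X$ is an $\aleph_0$-space, Theorem B also shows that the $k_{\mathbb R}$ conclusion of Proposition 4.3 fails for strong domination by general separable metrizable spaces.
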